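\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\rd}{{\rm d}}
\newcommand{\e}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\wt}{\widetilde}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Bulk Universality for Wigner Matrices from the Pauli Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
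\maketitle

\begin{abstract}
We give a short, self-contained proof of the sine kernel at fixed energy for
$N\times N$ Hermitian Wigner matrices whose entries have an exponentially
decaying density $e^{-U}$, where $U\in C^2(\R)$ and $U''$ grows at most
polynomially. The correlation functions of every order converge locally in
$L^1$. We regard the signed square root of the eigenvalue density as a wave
function of $N$ fermions and show that its local energy is almost the lowest
that the Pauli principle allows. The proof uses no Dyson Brownian motion, no
asymptotics for Gaussian ensembles and no previously known local law.
\end{abstract}

\section{Introduction}

In the bulk of the spectrum, and on the scale of their spacing, the eigenvalues
of a large Hermitian random matrix are expected to follow the sine process
whatever the law of the entries. For the Gaussian Unitary Ensemble (GUE) and
other invariant ensembles this follows from asymptotics of orthogonal
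polynomials \cite{D,M}. Wigner matrices have no such structure. Johansson
\cite{J} treated those with a Gaussian component of order one. Erd\H os,
P\'ech\'e, Ram\'\i rez, Schlein and Yau \cite{EPRSY} proved the sine kernel for
all sufficiently smooth entry distributions. They combined the local semicircle
law \cite{ESY}, a saddle point analysis for a small Gaussian component, and an
approximate reversal of the heat flow. Tao and Vu \cite{TV1} introduced a
comparison method based on four moments. Smoothness was subsequently removed for
continuous observables \cite{TV2,EY}, and real symmetric matrices were included
in \cite{BEYY,LSY}.

Two recent proofs avoid Dyson Brownian motion. Himwich \cite{H} adds Gaussian
rows and columns, and then uses the local law, steepest descent and a Lindeberg
comparison. Bourgade and Huang \cite{BH} derive an approximate hierarchy of loop
equations from the local law. They prove that the hierarchy has a unique solution
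by classifying the solutions of a system of partial differential equations for
ratios of characteristic polynomials. Both arguments apply to non-smooth entries,
and both take the local law from earlier work.

In this paper we prove the theorem of \cite{EPRSY} directly, starting from the
semicircle law on the global scale. To explain the idea, write the joint density
of the eigenvalues as
\be\label{dens}
 p_N(\la)=\Delta(\la)^2q(\la),\qquad \Delta(\la)=\prod_{j<l}(\la_l-\la_j).
\ee
For the GUE, the force $F_j=-N^{-1}\pt_j\log q$ on the $j$-th eigenvalue equals
$\la_j$. Our first observation is that for smooth entries $F_j$ is close to
$\la_j$ throughout the bulk. The semicircle law determines the repulsion that
$\la_j$ feels from the other eigenvalues. If $F_j$ did not balance it, moving
this one eigenvalue would increase $p_N$ by an exponentially large factor, and
such configurations are exponentially rare.

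The second observation is that $\Psi=\Delta\sqrt q$ is antisymmetric, so it is a
wave function of $N$ fermions. Rescale so that the mean spacing near the energy
$u$ is one, and let $\cE_L$ be the expectation in $\Psi$ of $-\pt^2-\pi^2$,
localized to a window of length $L$. The Pauli principle gives
$\cE_L\ge-\frac23\pi^3L$, and the excess measures how far the momenta are from
exactly filling the interval $[-\pi,\pi]$. On the other hand, once the force is
known, one integration by parts gives
\[
 \cE_L\approx-L\,\E\im\big(\tfrac13\sigma^3+\pi^2\sigma\big),
\]
where $\sigma$ is the rescaled Stieltjes transform at height $L$. Another
integration by parts shows that $\sigma=i\pi+O(1/L)$. Since $i\pi$ is a critical
point of the cubic, the total excess energy in the window is $O(1/L)$. Hence the
momenta fill $[-\pi,\pi]$, and no average over $u$ is needed. The sine kernel is
the kernel of the projection onto these momenta.

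\medskip

We now give the assumptions. Let $H=(h_{jl})$ be an $N\times N$ Hermitian matrix.
The real and imaginary parts of $\sqrt N h_{jl}$, $j<l$, have density $e^{-U}$
with mean zero and variance $\frac12$. The diagonal entries $\sqrt N h_{jj}$ have
density $e^{-\wt U}$ with mean zero and variance one. All these variables are
independent. We assume that $U,\wt U\in C^2(\R)$ and that, for some
$C,c,\gamma>0$,
\be\label{cond}
 |U''(x)|+|\wt U''(x)|\le C(1+|x|)^\gamma,\qquad
 e^{-U(x)}+e^{-\wt U(x)}\le Ce^{-c|x|}.
\ee
Let $p_N$ be the symmetric probability density of the eigenvalues, and let
$p_N^{(k)}$ be its marginal in $k$ variables. Set
\[
 \varrho_{sc}(x)=\frac1{2\pi}\sqrt{(4-x^2)_+},\qquad K(x)=\frac{\sin\pi x}{\pi x}.
\]

\begin{theorem}\label{thm1}
Assume \eqref{cond}. For every $k\ge1$, $\kappa>0$ and compact interval $I$,
\be\label{main}
 \lim_{N\to\infty}\int_{I^k}\bigg|\frac1{\varrho^k}\,
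 p_N^{(k)}\Big(u+\frac{x_1}{N\varrho},\dots,u+\frac{x_k}{N\varrho}\Big)
 -\det\big(K(x_i-x_j)\big)_{i,j=1}^k\bigg|\,\rd x=0
\ee
uniformly in $|u|\le2-\kappa$, where $\varrho=\varrho_{sc}(u)$.
\end{theorem}

\begin{remark}{\rm
The main theorem of \cite{EPRSY} is the case $k=2$, tested against a bounded
measurable observable of compact support, for $U,\wt U\in C^6$ with polynomially
bounded derivatives. Theorem \ref{thm1} contains it, together with the extension
to exponential decay given there. Local $L^1$ convergence under a regularity
condition was also proved in \cite{TV2}.}
\end{remark}

The gap theorem of \cite{EPRSY} follows as well. Let
$\la_{(1)}\le\dots\le\la_{(N)}$ be the ordered eigenvalues, let
$t_N=N^{-1+\delta}$ with $0<\delta<1$, and put
\[
 \Lambda(u;s)=\frac1{2Nt_N\varrho}\,
 \#\Big\{j<N:\ \la_{(j+1)}-\la_{(j)}\le\frac s{N\varrho},\
 |\la_{(j)}-u|\le t_N\Big\}.
\]

\begin{theorem}\label{thm2}
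Assume \eqref{cond}, and let $\cK_\alpha$ be the operator with kernel $K(x-y)$ on
$L^2(0,\alpha)$. For $|u|<2$ and $s>0$,
\[
 \lim_{N\to\infty}\E\,\Lambda(u;s)
 =\int_0^s\frac{\rd^2}{\rd\alpha^2}\det(1-\cK_\alpha)\,\rd\alpha .
\]
\end{theorem}

In Section \ref{sec:move} we isolate three properties of the density \eqref{dens}
and use them to determine the force. In Section \ref{sec:sine} we prove the sine
kernel for every density with these properties. In Section \ref{sec:proof} we
verify them for Wigner matrices and finish the proofs.

Several ingredients come from earlier work. The identity obtained by moving one
particle is used for Coulomb gases by Ameur and Romero \cite{AR}. Lemma
\ref{lem:local} adapts the moment argument of Bourgade, Mody and Pain \cite{BMP}
for $\beta$-ensembles, which also appears in \cite{BH}. The description of
invariant ensembles by free fermions is classical \cite{BIPZ}, and a cubic
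formula for their kinetic energy is familiar from collective field theory
\cite{JS}. The lower bound on the energy is the bathtub argument of Li and Yau
\cite{LY}; for the positive form of its remainder see \cite{FLLS}. A small
Dirichlet form was used to establish local equilibrium in \cite{ERSY}, where the
sine kernel was then identified by orthogonal polynomials. The cutoff in Section
\ref{sec:proof} follows \cite{EPRSY}. To our knowledge, the determination of the
force from the global law and the use of the local energy to identify the limit
are new.

\medskip
{\it Conventions.} Throughout, $N$ is large. Positive constants $C,c$ may depend
on the assumptions, on $\kappa$, $k$, $I$ and on the order of the moment being
estimated, but not on $N$, $u$, or the parameters $L$ and $M$ below. For a random
variable, $\|\cdot\|_r$ is the $L^r$ norm. For a function, $\|\cdot\|$ is the
$L^2$ norm.

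\section{Method of moving one eigenvalue}\label{sec:move}

For $\la\in\R^N$ let
\[
 D=\sup_x\Big|\frac1N\#\{j:\la_j\le x\}-\int_{-\infty}^x\varrho_{sc}\Big|,
\]
so that $1/(2N)\le D\le1$. We call a sequence of probability densities
$p_N=\Delta^2q$ on $\R^N$ {\it admissible} if the following hold.
\begin{itemize}
\item[(A1)] The function $q$ is positive, symmetric and $C^2$. For some
$N$-dependent constants, $q\le C_Ne^{-c_N|\la|^2}$ and
$|\nabla\log q|\le C_N(1+|\la|)$.
\item[(A2)] $\pt_j^2\log q\ge-NB$ for all $j$, where $B=(\log N)^C$.
\item[(A3)] $\E D\le CN^{-c}$.
\end{itemize}
Condition (A1) serves only to justify integrations by parts. In this section and
the next, $p_N$ is any admissible density.

Let $\phi(x)=2\int\log|x-y|\,\varrho_{sc}(y)\,\rd y$. Its derivative is
\[
 \phi'(x)=x\quad(|x|\le2),\qquad
 \phi'(x)=x-\operatorname{sgn}(x)\sqrt{x^2-4}\quad(|x|>2).
\]
In particular $|\phi'|\le2$, and $\phi'$ is H\"older continuous on $\R$ with
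exponent $\frac12$.

\begin{proposition}\label{prop:force}
Let $F_j=-N^{-1}\pt_j\log q$ and $\e=\max_j|F_j-\phi'(\la_j)|$. For every $r\ge1$
there are $C,c>0$ such that $\|\e\|_r\le CN^{-c}$.
\end{proposition}

{\it Proof.} Let $0<|t|\le\frac12$, and let $\langle\cdot\rangle$ denote the
uniform average over $s$ between $0$ and $2t$. With $e_j$ the $j$-th coordinate
vector, put
\[
 Y_j(t)=\frac{\langle p_N(\la+se_j)\rangle}{p_N(\la)} .
\]
Translation invariance of Lebesgue measure gives $\E Y_j(t)=1$. By (A2),
\[
 \log q(\la+se_j)-\log q(\la)\ge-NsF_j-NBs^2/2 .
\]
Jensen's inequality therefore yields
\be\label{jensen}
 \frac1N\log Y_j(t)\ge\frac2N\sum_{l\ne j}\omega(\la_j-\la_l)-tF_j-Bt^2,
 \qquad \omega(y)=\langle\log|y+s|\rangle-\log\max(|y|,t^2).
\ee

The function $\omega$ vanishes at infinity, and its total variation is at most
$C\log(1/|t|)$. Indeed, $\langle\log|y+s|\rangle-\log\max(|y|,|t|)$ is a fixed
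function of bounded variation evaluated at $y/t$, and the remaining part has
variation $2\log(1/|t|)$. We may thus add the term $l=j$ and replace the
empirical measure by $\varrho_{sc}$, with an error $CD\log(1/|t|)$. Since
$\varrho_{sc}$ is bounded,
\[
 2\int\omega(\la_j-y)\varrho_{sc}(y)\,\rd y
 =\langle\phi(\la_j+s)\rangle-\phi(\la_j)+O(t^2)
 =t\phi'(\la_j)+O(|t|^{3/2}).
\]
Hence \eqref{jensen} gives
\[
 t\big(\phi'(\la_j)-F_j\big)\le
 \frac1N\log Y_j(t)+Bt^2+C|t|^{3/2}+CD\log\frac1{|t|}.
\]
Apply this with $t=\pm\tau$, and set $Y=1+\sum_j\big(Y_j(\tau)+Y_j(-\tau)\big)$.
Then
\[
 \e\le\frac{\log Y}{N\tau}+B\tau+C\sqrt\tau+\frac{CD}\tau\log\frac1\tau .
\]
As $Y\ge1$ and $\E Y=2N+1$, Markov's inequality gives $\|\log Y\|_r\le C\log N$.
By (A3) and $D\le1$, we have $\|D\|_r\le CN^{-2b}$ for some
$b=b(r)\in(0,\frac12]$. The choice $\tau=N^{-b}$ completes the proof. \qed

\section{Sine kernel for admissible densities}\label{sec:sine}

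This section is devoted to the following statement.

\begin{proposition}\label{prop:sine}
Every admissible sequence $p_N$ satisfies \eqref{main}, uniformly in
$|u|\le2-\kappa$.
\end{proposition}

To obtain the uniformity, we let $u=u_N$ be an arbitrary sequence in
$[-2+\kappa,2-\kappa]$.

\subsection{The semicircle law on short scales}

For $\eta=\im z>0$ set
\[
 G_j=\frac1{\la_j-z},\qquad m=m(z)=\frac1N\sum_jG_j,\qquad Q=m^2+zm+1 .
\]
The Stieltjes transform $m_{sc}$ of $\varrho_{sc}$ is the root of $w^2+zw+1$ in
the upper half plane. Thus $Q=(m-m_{sc})(m+z+m_{sc})$, and
\be\label{stab}
 |m-m_{sc}|\le\frac{|Q|}{\eta+\im m_{sc}} .
\ee

\begin{lemma}\label{lem:local}
For every integer $r\ge1$ and for $z=u+i\eta$ with $1/N\le\eta\le1$,
\[
 \|m-m_{sc}\|_{2r}\le C\Big(\frac1{N\eta}+N^{-c}\Big).
\]
\end{lemma}

{\it Proof.} For these $z$ we have $\im m_{sc}\ge c$, so it suffices to bound
$X=\|Q\|_{2r}$. We also have $|m|^2\le C(1+|Q|)$.

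Let $\Xi=Q^{r-1}\overline Q^{\,r}$. We expand
$\sum_j\int\pt_j(G_j\Xi p_N)=0$, using
\[
 \pt_j\log p_N=\sum_{l\ne j}\frac2{\la_j-\la_l}-NF_j,\qquad
 \frac{G_j-G_l}{\la_j-\la_l}=-G_jG_l,\qquad \la_jG_j=1+zG_j .
\]
The result is
\be\label{loop}
 \E\big[(Q+R)\,\Xi\big]=\frac1{N^2}\,\E\sum_jG_j\,\pt_j\Xi,\qquad
 R=\frac1N\sum_jG_j(F_j-\la_j).
\ee
Here $\pt_jQ=-(2m+z)G_j^2/N$ and $\sum_j|G_j|^3\le N\eta^{-2}\im m$. The right
side of \eqref{loop} is therefore at most
$C(N\eta)^{-2}\E\big[|Q|^{2r-2}(1+|Q|)\big]$ in absolute value. H\"older's
inequality gives $X^2\le\|R\|_{2r}X+C(N\eta)^{-2}(1+X)$, and hence
\be\label{X}
 X\le C\Big(\|R\|_{2r}+\frac1{N\eta}\Big).
\ee

It remains to estimate $R$. We have $\phi'(\la_j)=\la_j$ except for at most
$2ND$ indices, and $|G_j|\,|\phi'(\la_j)-\la_j|\le C$ for those. Moreover,
$|G_j|\le C+C\int_{1/N}^1\big((\la_j-u)^2+y^2\big)^{-1}\rd y$. Therefore
\[
 |R|\le CD+C\e\Big(1+\int_{1/N}^1\im m(u+iy)\,\frac{\rd y}y\Big).
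\]
Let $X_*$ be the supremum of $X$ over $1/N\le\eta\le1$. It is finite, because
$|m|\le N$. Since $\|m(u+iy)\|_{4r}\le C(1+X_*)^{1/2}$, Proposition
\ref{prop:force} and (A3) give $\|R\|_{2r}\le CN^{-c}(1+X_*)$. Taking the
supremum in \eqref{X}, we find $X_*\le C$. Thus $\|R\|_{2r}\le CN^{-c}$, and
\eqref{X} proves the lemma. \qed

\subsection{The local energy}

We pass to the variables $x_j=N\varrho(\la_j-u)$. Let $\Psi=\Psi_N$ be the
function $\Delta\sqrt q$ in these variables, normalized in $L^2(\R^N)$. It is
real and antisymmetric, and $\Psi^2$ is the probability density of $x$.

Fix $L\ge1$. From now on $o(1)$ denotes a quantity that tends to zero as
$N\to\infty$ with $L$ fixed. Put
\[
 \chi(x)=\frac L{\sqrt{x^2+L^2}},\qquad g_j=\frac1{x_j-iL},\qquad
 S_n=\sum_jg_j^n,\qquad v=\frac u{2\varrho},\qquad \sigma=S_1+v .
\]
Then $\chi(x_j)^2=L\im g_j$ and $\sum_j\chi(x_j)^2=L\im\sigma$. At
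$z=u+iL/(N\varrho)$ we have $m=\varrho S_1$ and
$m_{sc}=-u/2+i\pi\varrho+o(1)$. Lemma \ref{lem:local} thus gives, for every $r$,
\be\label{sigma}
 \|\sigma-i\pi\|_r\le C/L+o(1).
\ee
We define the local energy by
\[
 \cE_L=\sum_j\int\Big(\big[\pt_j\big(\chi(x_j)\Psi\big)\big]^2
 -\pi^2\chi(x_j)^2\Psi^2\Big)\rd x .
\]

\begin{lemma}\label{lem:energy}
We have $\cE_L=-\frac23\pi^3L+O(1/L)+o(1)$. Moreover, for every compact interval
$I$,
\be\label{kin}
 N\int_{I\times\R^{N-1}}(\pt_1\Psi)^2\,\rd x\le C .
\ee
\end{lemma}

{\it Proof.} With $A_j=\sum_{l\ne j}(x_j-x_l)^{-1}-v$, the definition of $F_j$
reads
\[
 \pt_j\Psi-A_j\Psi=-\frac{F_j-u}{2\varrho}\,\Psi .
\]
We square this equation, multiply by $g_j$ and integrate the cross term by parts.
The poles of $A_j$ are cancelled by $\Delta$, so there are no boundary terms, and
\be\label{square}
 \int g_j(\pt_j\Psi)^2+\E\big[g_j(A_j^2+\pt_jA_j)-g_j^2A_j\big]
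 =\frac1{4\varrho^2}\,\E\big[g_j(F_j-u)^2\big].
\ee

We sum over $j$. In $A_j^2+\pt_jA_j$ the double poles cancel. The first and
second divided differences of $x\mapsto(x-iL)^{-1}$ are $-g_jg_l$ and
$g_jg_lg_n$. Symmetrizing the following sums over distinct indices, we obtain
\[
 \sum_{j,l}\frac{g_j}{x_j-x_l}=-\frac{S_1^2-S_2}2,\qquad
 \sum_{j,l}\frac{g_j^2}{x_j-x_l}=S_3-S_1S_2,
\]
\[
 \sum_{j,l,n}\frac{g_j}{(x_j-x_l)(x_j-x_n)}=\frac{S_1^3-3S_1S_2+2S_3}3 .
\]
Consequently
\[
\begin{split}
 \sum_j\big[g_j(A_j^2+\pt_jA_j)-g_j^2A_j\big]
 &=\frac{S_1^3-3S_1S_2+2S_3}3+v(S_1^2-S_2)+v^2S_1+S_1S_2-S_3+vS_2\\
 &=\frac{\sigma^3-v^3-S_3}3 .
\end{split}
\]
Taking imaginary parts in \eqref{square} and multiplying by $L$ gives the exact
identity
\be\label{cubic}
 \sum_j\int\chi(x_j)^2(\pt_j\Psi)^2
 =-\frac L3\,\E\im\sigma^3+\frac L3\,\E\im S_3
 +\frac1{4\varrho^2}\,\E\sum_j\chi(x_j)^2(F_j-u)^2 .
\ee

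The second term on the right is $O(1/L)+o(1)$, because
$L|S_3|\le\sum_j|g_j|^2=L^{-1}\im\sigma$. For the third, note that
$|\phi'(\la)-u|\le C|\la-u|$ for all real $\la$. Hence
$|F_j-u|\le\e+C|x_j|/N$, and the third term is at most
\[
 CL\,\E[\e^2\im\sigma]+CL^2/N=o(1)
\]
by Proposition \ref{prop:force} and \eqref{sigma}. The case $L=1$ now proves
\eqref{kin}.

Finally, integration by parts gives
$\int[\pt_j(\chi\Psi)]^2=\int\chi^2(\pt_j\Psi)^2-\int\chi\chi''\Psi^2$, where
$\chi=\chi(x_j)$. Since $|\chi''|\le2L^{-2}\chi$, the sum of the last terms is at
most $2L^{-1}\E\im\sigma$ in absolute value. Thus
\[
 \cE_L=-L\,\E\im\big(\tfrac13\sigma^3+\pi^2\sigma\big)+O(1/L)+o(1).
\]
The lemma follows from \eqref{sigma} and the identity
\[
 \tfrac13\sigma^3+\pi^2\sigma
 =\tfrac23i\pi^3+i\pi(\sigma-i\pi)^2+\tfrac13(\sigma-i\pi)^3 .
\]
\qed

\subsection{The Pauli principle}

For $f\in L^2(\R)$ and an antisymmetric $\Theta\in L^2(\R^n)$, the annihilation
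operator is
\[
 (a(f)\Theta)(x_2,\dots,x_n)
 =\sqrt n\int\overline{f(x_1)}\,\Theta(x_1,\dots,x_n)\,\rd x_1 .
\]
This operator and its adjoint $a^*(f)$ obey the canonical anticommutation
relations
\[
 a(f)a(g)+a(g)a(f)=0,\qquad a(f)a^*(g)+a^*(g)a(f)=\langle f,g\rangle .
\]
In particular, we have the Pauli principle
\be\label{pauli}
 \|a(f)\Theta\|^2+\|a^*(f)\Theta\|^2=\|f\|^2\|\Theta\|^2 .
\ee
Let $P$ be the orthogonal projection in $L^2(\R)$ onto the functions with Fourier
transform supported in $[-\pi,\pi]$. Its kernel is $K(x-y)$.

\begin{lemma}\label{lem:sea}
As $N\to\infty$, we have $\|a(f)\Psi\|\to0$ for $f\in\ker P$, and
$\|a^*(f)\Psi\|\to0$ for $f\in\ran P$. For all $f_1,\dots,f_k\in L^2(\R)$,
\be\label{wick}
 \|a(f_k)\cdots a(f_1)\Psi\|^2\to\det\big(\langle f_i,Pf_j\rangle\big)_{i,j=1}^k .
\ee
\end{lemma}

{\it Proof.} Let $\chi_\xi(x)=\chi(x)e^{i\xi x}$, so that
$\|\chi_\xi\|^2=\pi L$. By Plancherel's theorem in the first variable,
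\[
 \cE_L=\frac1{2\pi}\int_\R(\xi^2-\pi^2)\,\|a(\chi_\xi)\Psi\|^2\,\rd\xi .
\]
For $|\xi|<\pi$ we substitute
$\|a(\chi_\xi)\Psi\|^2=\pi L-\|a^*(\chi_\xi)\Psi\|^2$. The constant $\pi L$
contributes exactly $-\frac23\pi^3L$. Lemma \ref{lem:energy} therefore gives
\be\label{excess}
 \int_{|\xi|>\pi}(\xi^2-\pi^2)\,\|a(\chi_\xi)\Psi\|^2\,\rd\xi
 +\int_{|\xi|<\pi}(\pi^2-\xi^2)\,\|a^*(\chi_\xi)\Psi\|^2\,\rd\xi
 \le\frac CL+o(1).
\ee
Both integrands are nonnegative.

Suppose that $f(x)=\int w(\xi)e^{i\xi x}\rd\xi$, where $w$ is bounded and has
compact support in $\{|\xi|>\pi\}$. Then $\chi f=\int w(\xi)\chi_\xi\,\rd\xi$. By
\eqref{excess}, the Schwarz inequality and \eqref{pauli},
\[
 \limsup_{N\to\infty}\|a(f)\Psi\|\le C_wL^{-1/2}+\|(1-\chi)f\| .
\]
The right side tends to zero as $L\to\infty$. Such $f$ are dense in $\ker P$, so
the first claim follows from \eqref{pauli}. The second claim follows in the same
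way from the second integral in \eqref{excess}.

We turn to \eqref{wick}. The operators $a(f_j)$ are bounded and anticommute, so
the first claim allows us to replace each $f_j$ by $Pf_j$. Adding a multiple of
one $f_j$ to another changes neither side. We may thus assume that the $f_j$ are
orthogonal elements of $\ran P$. Let $\Theta=a(f_{k-1})\cdots a(f_1)\Psi$. Now
$a^*(f_k)$ anticommutes with $a(f_j)$ for $j<k$, so the second claim gives
$\|a^*(f_k)\Theta\|\to0$. By \eqref{pauli} and induction on $k$, the left side of
\eqref{wick} tends to $\prod_j\|f_j\|^2$, as required. \qed

\subsection{Evaluating the correlation functions}

{\it Proof of Proposition \ref{prop:sine}.} Let $\Phi$ be the restriction of
$\sqrt{N!/(N-k)!}\,\Psi$ to $I^k\times\R^{N-k}$. For $x\in I^k$,
\be\label{rho}
 \rho_k(x):=\|\Phi(x,\cdot)\|^2
 =\frac{N!}{(N-k)!\,(N\varrho)^k}\;
 p_N^{(k)}\Big(u+\frac{x_1}{N\varrho},\dots,u+\frac{x_k}{N\varrho}\Big).
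\ee
It suffices to show that $\rho_k\to\det(K(x_i-x_j))$ in $L^1(I^k)$.

Divide $I$ into $M$ equal intervals. For $y\in I$, let $\delta_y$ be the uniform
probability density on the interval that contains $y$. Let $\Pi_j$ be the
orthogonal projection that averages over these intervals in the $j$-th variable,
and put $\Phi_M=\Pi_1\cdots\Pi_k\Phi$. Then
$\Phi_M(x,\cdot)=a(\delta_{x_k})\cdots a(\delta_{x_1})\Psi$. Only finitely many
functions $\delta_y$ occur, so \eqref{wick} gives
\be\label{step}
 \lim_{N\to\infty}\|\Phi_M(x,\cdot)\|^2
 =\det\big(\langle\delta_{x_i},P\delta_{x_j}\rangle\big)
\ee
uniformly on $I^k$. Since $K$ is continuous, the right side tends uniformly to
$\det(K(x_i-x_j))$ as $M\to\infty$.

It remains to compare $\Phi_M$ with $\Phi$. Let $n=\#\{j:x_j\in I\}$. With $L=1$
we have $n\le C\im\sigma$, so all moments of $n$ are bounded by \eqref{sigma}. In
particular $\|\Phi_M\|^2\le\|\Phi\|^2\le\E n^k\le C$. For
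$x'=(x_2,\dots,x_N)$, let $n'$ be the number of its coordinates in $I$, and set
\[
 W(x')=N\int_I\big|(1-\Pi_1)\Psi(x_1,x')\big|^2\,\rd x_1 .
\]
The Poincar\'e inequality and \eqref{kin} give $\int W\le CM^{-2}$. Since
$1-\Pi_1$ is a contraction, $\int W(n')^{2k-2}\le\E n^{2k-1}\le C$. As $W$ is
symmetric in $x'$, the Schwarz inequality yields
\[
 \|(1-\Pi_1)\Phi\|^2=\int W\,n'(n'-1)\cdots(n'-k+2)\,\rd x'
 \le\int W\,(n')^{k-1}\,\rd x'\le\frac CM .
\]
Hence $\|\Phi-\Phi_M\|\le k\|(1-\Pi_1)\Phi\|\le CM^{-1/2}$, and
\[
 \int_{I^k}\big|\rho_k(x)-\|\Phi_M(x,\cdot)\|^2\big|\,\rd x
 \le\|\Phi-\Phi_M\|\,\big(\|\Phi\|+\|\Phi_M\|\big)\le CM^{-1/2}.
\]
We let $N\to\infty$, use \eqref{step}, and then let $M\to\infty$. \qed

\section{Proof of the main theorems}\label{sec:proof}

We need the global semicircle law with some polynomial rate. Estimates of this
kind go back to Bai \cite{B}. We include the standard argument.

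\begin{lemma}\label{lem:global}
The eigenvalues of $H$ satisfy $\E D\le CN^{-1/14}$.
\end{lemma}

{\it Proof.} Let $\eta=\im z\in(0,1]$ and $\mathcal G=(H-z)^{-1}$. Let
$\mathcal G^{(j)}$ be the resolvent of the minor obtained by deleting row and
column $j$, and let $b_j$ be the $j$-th column of $H$ without its diagonal entry.
The Schur complement formula reads
\[
 \frac1{\mathcal G_{jj}}=h_{jj}-z-b_j^*\mathcal G^{(j)}b_j=:-z-m+\zeta_j .
\]
Given the minor, $b_j^*\mathcal G^{(j)}b_j$ has mean
$N^{-1}\tr\mathcal G^{(j)}$ and variance at most
$CN^{-2}\tr|\mathcal G^{(j)}|^2\le C/(N\eta^2)$. By interlacing, this mean
differs from $m$ by at most $C/(N\eta)$. Thus
$\E|\zeta_j|\le CN^{-1/2}\eta^{-1}$. Multiplying by $\mathcal G_{jj}$ and
averaging over $j$ gives $Q=N^{-1}\sum_j\zeta_j\mathcal G_{jj}$. By
$|\mathcal G_{jj}|\le1/\eta$ and \eqref{stab},
\[
 \E|m-m_{sc}|\le CN^{-1/2}\eta^{-3}.
\]

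The functions $\pi^{-1}\im m(\cdot+i\eta)$ and
$\pi^{-1}\im m_{sc}(\cdot+i\eta)$ are probability densities. They are the
convolutions of the empirical measure and of $\varrho_{sc}$ with the Cauchy law
of width $\eta$. The second has mass $O(\eta)$ outside $[-3,3]$, so their
expected $L^1(\R)$ distance is at most $C(N^{-1/2}\eta^{-3}+\eta)$. The Cauchy
law has mass at most $\sqrt\eta$ outside $[-\sqrt\eta,\sqrt\eta]$, and
$\varrho_{sc}$ is bounded. Hence $D$ exceeds this $L^1$ distance by at most
$C\sqrt\eta$. We choose $\eta=N^{-1/7}$. \qed

{\it Proof of Theorem \ref{thm1}.} Let $\ell=(\log N)^2$. Fix a smooth function
$\theta$ with $0\le\theta\le1$, equal to one on $[-1,1]$ and to zero outside
$[-2,2]$. Define
\[
 U_N(x)=\theta(x/\ell)\,U(x)+\big(1-\theta(x/\ell)\big)x^2,
\]
and define $\wt U_N$ in the same way. By \eqref{cond}, we have
$|U_N''|,|\wt U_N''|\le B=(\log N)^C$. Also $U_N=U$ on $[-\ell,\ell]$ and
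$U_N\ge\min(U,x^2)\ge c|x|-C$, and likewise for $\wt U_N$.

Let $\mu$ be the density of the random matrix built from the normalized densities
proportional to $e^{-U_N}$ and $e^{-\wt U_N}$. Its total variation distance from
the law of $H$ is at most $CN^2e^{-c\ell}$, which is smaller than every power of
$1/N$. Passing to $\mu$ changes the integral in \eqref{main} by at most $2N^k$
times this distance. By Proposition \ref{prop:sine}, it therefore suffices to
check that the eigenvalue density under $\mu$ is admissible.

Condition (A3) follows from Lemma \ref{lem:global}, the total variation bound and
$D\le1$. By Weyl's integration formula, the eigenvalue density is $\Delta^2q$
with
\[
 q(\la)=\text{const}\int\mu\big(V\operatorname{diag}(\la)V^*\big)\,\rd V,
\]
where $\rd V$ is the Haar measure on the unitary group. Since $U_N$ and
$\wt U_N$ equal $x^2$ outside a compact set,
\be\label{growth}
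 \mu(H)\le C_Ne^{-c_N\tr H^2},\qquad
 |\nabla\log\mu(H)|\le C_N\big(1+(\tr H^2)^{1/2}\big).
\ee
This gives (A1). For every Hermitian $H$ and every unit vector $w$,
\be\label{hess}
 \frac{\rd^2}{\rd s^2}\log\mu(H+sww^*)\ge-NB\sum_{j\le l}|w_jw_l|^2\ge-NB .
\ee
Taking $w=Ve_j$, we see that
$s\mapsto e^{NBs^2/2}\mu\big(V\operatorname{diag}(\la+se_j)V^*\big)$ is
log-convex for each $V$. Averages of log-convex functions are log-convex, by
H\"older's inequality. Hence $s\mapsto e^{NBs^2/2}q(\la+se_j)$ is log-convex,
which is (A2). \qed

{\it Proof of Theorem \ref{thm2}.} In the variables $x_j=N\varrho(\la_j-u)$, the
window is $[-T,T]$ with $T=N\varrho t_N$. Let $n_j$ be the number of points in
$(x_j,x_j+s]$. Almost surely,
\[
 \Lambda(u;s)=\frac1{2T}\sum_{|x_j|\le T}{\bf 1}(n_j\ge1).
\]
By the Bonferroni inequalities, the partial sums of
$\sum_{k\ge1}(-1)^{k-1}\binom{n_j}k$ bound ${\bf 1}(n_j\ge1)$ alternately from
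above and from below. With $\rho_k$ given by the right side of \eqref{rho},
\be\label{bonf}
 \frac1{2T}\,\E\sum_{|x_j|\le T}\binom{n_j}k
 =\frac1{2T\,k!}\int_{-T}^T\rd y_0\int_{[y_0,y_0+s]^k}
 \rho_{k+1}(y_0,\dots,y_k)\,\rd y_1\cdots\rd y_k .
\ee
Split $[-T,T]$ into intervals of length between one and two, and apply Theorem
\ref{thm1} at the energy corresponding to the center of each. The convergence is
uniform, and the semicircle density at these energies is $\varrho(1+o(1))$. Since
the limit in \eqref{main} is continuous and translation invariant, \eqref{bonf}
tends to
\[
 c_k=\frac1{k!}\int_{[0,s]^k}\det\big(K(y_i-y_j)\big)_{i,j=0}^k\,
 \rd y_1\cdots\rd y_k,\qquad y_0=0 .
\]
Hadamard's inequality gives $0\le c_k\le s^k/k!$. Thus
$\E\Lambda(u;s)\to\sum_{k\ge1}(-1)^{k-1}c_k$. Differentiating the Fredholm series
term by term, and using the reflection $y\mapsto s-y$, we find
\[
 \frac{\rd}{\rd s}\det(1-\cK_s)=-1+\sum_{k\ge1}(-1)^{k-1}c_k .
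\]
The left side equals $-1$ at $s=0$, and the theorem follows. \qed

\section{Some extensions and comments}

Independence of the entries was used only in Section \ref{sec:proof}, to verify
admissibility. The same proof gives \eqref{main} for any Hermitian ensemble with
a positive $C^2$ density $\mu$ that satisfies (A3), \eqref{growth} and
$\frac{\rd^2}{\rd s^2}\log\mu(H+sww^*)\ge-N(\log N)^C$ for all $H$ and all unit
vectors $w$. The entries of such a matrix may be correlated.

The method has two limitations, which it shares with \cite{EPRSY}. It needs a
smooth density, since otherwise the force $F_j$ is not defined. It also needs the
complex Hermitian symmetry class. For real symmetric matrices the Jacobian is
$|\Delta|$ in place of $\Delta^2$, and the double poles in the proof of Lemma
\ref{lem:energy} no longer cancel. For discrete entries and for real matrices we
refer to \cite{BEYY,LSY,BH}.

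\end{document}
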